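\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\allowdisplaybreaks

\title[Goldbach representations in very short intervals]
{Goldbach representations in very short intervals and the zeros near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We consider the weighted number of Goldbach representations
\[
R(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m')
\]
and its mean value over an interval $(N,N+H]$, where $H$ may be as small as a
constant multiple of $\log^2N$. The classical results in this range assume
the Riemann Hypothesis (RH). We show that zeros lying within a fixed small
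distance of the critical line, however numerous, have little effect on this
mean. Write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$,
counted with multiplicity, and put
\[
Z_\delta(X)=\sum_{\substack{\beta\ge 1/2+\delta\\ |\gamma|\le X}}X^{2\beta-2}.
\]

\begin{Theorem}
\label{main}
Let $\delta,\eps\in(0,1/2]$, $N\ge N_0(\delta,\eps)$ and
$\delta^{-6}\log^2N\le H\le N$. Then
\[
\sum_{N<n\le N+H}R(n)
=HN+\frac{H^2}{2}+O\Bigl(\bigl(\delta+N^{\eps}Z_\delta(2N)\bigr)HN\Bigr),
\]
with an absolute implied constant.
\end{Theorem}

Theorem \ref{main} is unconditional. To apply it, let $\mathcal N(\sigma,T)$
count the zeros with $\beta\ge\sigma$ and $|\gamma|\le T$, and denote by
$\mathrm D(\delta)$ the assertion that, for some $\eta>0$,
\[
\mathcal N(\sigma,T)\ll T^{2(1-\sigma)-\eta}
\qquad\text{uniformly for }1/2+\delta\le\sigma\le1,\ T\ge2 .
\]
It holds, in particular, if $\zeta(s)\ne0$ for $\Re s\ge1/2+\delta$.

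\begin{Corollary}
There are absolute constants $\delta_0,c,C>0$ with the following property.
If $\zeta(s)\neq0$ for $\Re s\ge1/2+\delta_0$, or merely if
$\mathrm D(\delta_0)$ holds, then for every large $N$ at least $c\log^2N$ even
integers in $(N,N+C\log^2N]$ are sums of two primes.

If $\mathrm D(\delta)$ holds for every $\delta>0$, then
$\sum_{N<n\le N+H}R(n)\sim HN+H^2/2$ whenever $H\le N$ and
$H/\log^2N\to\infty$.
\end{Corollary}

The subject begins with Linnik \cite{Linnik}, who deduced from RH that
intervals of length $\log^{3+\eps}N$ contain Goldbach numbers. K\'atai
\cite{Katai} and Montgomery and Vaughan \cite{MV} reduced the length to
$C\log^2N$. See Languasco and Perelli \cite{LP} for a proof by the circle
method, Chirre and Hagen \cite{CH} for an explicit version, and Pintz
\cite{Pintz} for a positive proportion of Goldbach numbers in such intervals.
Also under RH, Languasco and Zaccagnini \cite{LZ} proved an explicit formula
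for $\sum_{n\le N}R(n)$ with error $O(N\log^3N)$, and stated a short-interval
form of it with error $O(N\log^2N\log H)$. The results obtained without RH
require a fixed power of $N$; see Li \cite{Li}.

The question of what survives in a zero-free half-plane is natural after the
work \cite{OAI}, which gives the half-plane $\Re s>7/8$. With a half-plane
$\Re s\ge1/2+\delta$, the usual argument through the explicit formula needs
$H\ge N^{2\delta+\eps}$, or $H\ge N^{2\delta/3+\eps}$ if Ingham's density
theorem is added. The Corollary removes the power of $N$ altogether and
reaches the length that is known under RH. The distance $\delta$ enters the
relative error and a constant factor in the length of the interval.

Theorem \ref{main} will be derived from the following bound for Selberg's
integral, in which $\psi(x)=\sum_{n\le x}\Lambda(n)$.

\begin{Theorem}
\label{selberg}
Let $\delta,\eps\in(0,1/2]$, $X\ge X_0(\delta,\eps)$ and
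$\delta^{-5}\log^2X\le h\le X/3$. Then
\[
J(X,h):=\int_X^{2X}\bigl(\psi(x+h)-\psi(x)-h\bigr)^2\dx x
\ll\bigl(\delta+X^{\eps}Z_\delta(X)\bigr)h^2X ,
\]
with an absolute implied constant.
\end{Theorem}

Selberg \cite{Selberg} showed that RH gives $J(X,h)=o(h^2X)$ as soon as
$h/\log^2X\to\infty$; see also Saffari and Vaughan \cite{SV}.
Theorem \ref{selberg} says that this conclusion is stable when the zeros are
allowed to leave the line.

For the proof we write the relevant Dirichlet polynomial as an average of
products $A_y(t)B_y(t)$ over $0\le y\le\log X$, where $A_y$ is a sum over
prime powers of size $e^y$. Each product has bounded mean square, and we need
to save a small constant factor. The mean square stays bounded when $A_y$ is
replaced by a somewhat shorter sum. This gives a saving at every $y$, except
where $e^{y/2}|A_y(t)|$ is much larger than at the preceding scales. The new
step is Lemma \ref{jumps}: a quantity that never exceeds $X^{2\delta}$ can
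behave in this way only at a proportion $O(\delta)$ of the scales.

The other ingredients are known. The decomposition is of Vaughan's type
\cite{Vaughan}, with smooth Selberg weights treated as in Green and Tao
\cite[Appendix D]{GT}. Comparing polynomials of different lengths in a way
that depends on $t$ is in the spirit of Matom\"aki and Radziwi\l\l\ \cite{MR}.
For the use of sieves and Kloosterman sums to avoid logarithmic losses in very
short intervals, see Ter\"av\"ainen \cite{Ter} and Matom\"aki \cite{Mat}.

The results have the following limits. We have not computed $\delta_0$, and
the method gives only a small value. Combining \cite{OAI} with a density
theorem of Heath-Brown \cite{HB} gives $\mathrm D(\delta)$ for $\delta>2/7$,
so the Corollary remains conditional. We do not improve the powers of $\log N$
that are known under RH, either here or in \cite{LZ}. Finally, the note
\cite{Pintz} refers to a recent proof of RH. We have not seen that proof and
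make no use of it. Granted RH, our conclusions follow from the classical ones,
and what the present paper adds is that they depend on much less.

\section{Setting of the mean value estimates}

From now on $X$ is large, $L=\log X$, $U=X^{1/1000}$, $e(x)=e^{2\pi ix}$ and
$\tau$ is the divisor function. We fix three smooth functions: $u\ge0$,
supported in $[-1/2,1/2]$, with integral $1$; $v$, with values in $[0,1]$,
supported in $[-4,4]$ and equal to $1$ on $[-3,3]$; and $\omega$, with values
in $[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Constants
depending only on these functions are regarded as absolute. Let $w=u*v$ and
$W(x)=w(\log x-L)$. Then $W$ is supported in $[e^{-5}X,e^5X]$ and equals $1$
on $[X,6X]$. Put
\[
P(t)=\sum_n\frac{\Lambda(n)W(n)}{n^{1+it}}-\int_0^\infty\frac{W(x)}{x^{1+it}}\dx x,
\qquad
A_y(t)=\sum_m\frac{\Lambda(m)u(\log m-y)}{m^{1+it}}.
\]
Since $\log2>1/2$, we have $A_y=0$ for $y\le0$. The zeros enter only through
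the first lemma.

\begin{Lemma}
\label{zeros}
Let $0<\delta\le1/4$, $0<\eps\le1/2$, $X\ge X_0(\delta,\eps)$ and
$1\le T\le X/2$. Let $\B$ be the set of $t\in[-T,T]$ which lie within
$X^{\eps/2}$ of $0$ or of the ordinate of a zero with $\beta\ge1/2+\delta$.
Then
\begin{equation}
\label{bad}
\int_\B|P(t)|^2\dx t\ll\delta+X^{\eps}Z_\delta(X),
\end{equation}
and
\begin{equation}
\label{good}
e^{y/2}|A_y(t)|\le X^{2\delta}
\qquad\text{for }y\le L,\ t\in[-T,T]\setminus\B .
\end{equation}
\end{Lemma}

\begin{proof}
Let $g\in\{u,w\}$ and $\widetilde g(s)=\int g(x)e^{sx}\dx x$. This function
decays faster than any power of $|s|$ in vertical strips. We use Mellin
inversion and move the contour to $\Re s=-3/2$. For $0\le y\le L$ and
$|t|\le X$ this gives
\begin{equation}
\label{explicit}
\sum_n\frac{\Lambda(n)g(\log n-y)}{n^{1+it}}
=e^{-ity}\widetilde g(-it)-\sum_\rho e^{y(\rho-1-it)}\widetilde g(\rho-1-it)
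+O(Le^{-y}).
\end{equation}
We also have $\sum_\rho(1+|t-\gamma|)^{-2}\ll L$.

Take $g=u$ and $t\in[-T,T]\setminus\B$. The first term on the right of
\eqref{explicit} and the zeros with $\beta\ge1/2+\delta$ contribute
$O(X^{-1})$. The other zeros contribute $O(Le^{y(\delta-1/2)})$. This proves
\eqref{good}.

Now take $g=w$ and $y=L$. The first term on the right of \eqref{explicit} is
then the integral in the definition of $P(t)$. For $|t|\le T$ the zeros with
$|\gamma|>X$ contribute $O(X^{-1})$. By the Cauchy--Schwarz inequality,
\[
|P(t)|^2\ll L^2X^{2\delta-1}
+L\sum_{\substack{\beta\ge1/2+\delta\\|\gamma|\le X}}
\frac{X^{2\beta-2}}{(1+|t-\gamma|)^{2}} .
\]
The measure of $\B$ is at most $2X^{\eps/2}(1+\mathcal N(1/2+\delta,X))$, and
$X^{2\delta-1}\mathcal N(1/2+\delta,X)\le Z_\delta(X)$. So the integral in
\eqref{bad} is $\ll L^2X^{\eps/2}(X^{-1/2}+Z_\delta(X))$, which suffices.
\end{proof}

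The next lemma follows from Corollary 1 of \cite{BC} on splitting each
variable into boundedly many dyadic ranges. The first result of this type is
due to Duke, Friedlander and Iwaniec \cite{DFI}.

\begin{Lemma}[Bettin and Chandee \cite{BC}]
\label{det}
Let $k\neq0$ be an integer, and let $M_1,M_2,N_1,N_2\ge1$ satisfy
$M_1N_1\asymp M_2N_2$. For $i=1,2$ let $a_i$ be a sequence supported on
integers $\asymp M_i$, and let $f_i$ be a smooth function supported on numbers
$\asymp N_i$, with $f_i^{(j)}\ll_jN_i^{-j}$ for all $j\ge0$. Then, for every
$\eta>0$ and uniformly in $k$,
\begin{align*}
\sum_{m_1n_1-m_2n_2=k}&a_1(m_1)a_2(m_2)f_1(n_1)f_2(n_2)\\
&=\sum_{(m_1,m_2)\mid k}a_1(m_1)a_2(m_2)\frac{(m_1,m_2)}{m_1m_2}
\int f_1\Bigl(\frac{x+k}{m_1}\Bigr)f_2\Bigl(\frac{x}{m_2}\Bigr)\dx x\\
&\qquad
+O_\eta\bigl(\|a_1\|_2\|a_2\|_2(M_1+M_2)^{19/20+\eta}(N_1N_2)^{\eta}\bigr).
\end{align*}
\end{Lemma}

We use the sieve weight
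\[
\nu(n)=\Bigl(\sum_{d\mid n}\mu(d)\,\omega\Bigl(\frac{\log d}{\log U}\Bigr)\Bigr)^2
=\sum_{d\mid n}\lambda_d .
\]
Here $|\lambda_d|\le\tau(d)^2$, and $\lambda_d=0$ unless $d\le U^2$ is
squarefree and has no prime factor above $U$. Moreover
\begin{equation}
\label{nu-basic}
\nu(1)=1,\qquad \nu(n)=0\quad(1<n\le U^{1/2}),\qquad
\nu(p)=1\quad(p>U\text{ prime}).
\end{equation}
For integers $m,m'\ge1$ and $k\ne0$ let
\[
\Sigma(m,m',k)=\sum_{\substack{d,d'\\(dm,d'm')\mid k}}
\lambda_d\lambda_{d'}\frac{(dm,d'm')}{dd'} .
\]

\begin{Lemma}
\label{sieve}
For $U^{1/2}\le x\le X^2$ and $j=1,2$ we have
\begin{equation}
\label{nu-mean}
\sum_{n\le x}\tau(n)^6\nu(n)^j\ll\frac xL .
\end{equation}
For all $m,m'$ and $K\ge1$ we have
\begin{equation}
\label{sigma-mean}
\sum_{1\le|k|\le K}|\Sigma(m,m',k)|\ll\frac{K}{L^2}\,\tau(m)^6\tau(m')^6 .
\end{equation}
\end{Lemma}

\begin{proof}
Write $e^x\omega(x)=\int\kappa(\xi)e^{-i\xi x}\dx\xi$, where $\kappa$ decays
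rapidly, and put $z(\xi)=(1+i\xi)/\log U$. Then
$\omega(\log d/\log U)=\int\kappa(\xi)d^{-z(\xi)}\dx\xi$. We have
\[
|1-p^{-z(\xi)}|\le\ell_p(\xi):=\min\Bigl(2,\frac{(1+|\xi|)\log p}{\log U}\Bigr),
\]
and Mertens' estimates give
\begin{equation}
\label{mertens}
\sum_{p\le X^2}\frac{\ell_p(\xi)}p\ll\log(2+|\xi|).
\end{equation}
By H\"older's inequality,
$\nu(n)^j\ll\int|\kappa(\xi)|\prod_{p\mid n}\ell_p(\xi)^{2j}\dx\xi$. The
standard upper bound for sums of non-negative multiplicative functions
\cite[Theorem III.3.5]{Ten} and \eqref{mertens} give
\[
\sum_{n\le x}\tau(n)^6\prod_{p\mid n}\ell_p(\xi)^{2j}
\ll\frac{x}{\log x}\prod_{p\le x}\Bigl(1+O\Bigl(\frac{\ell_p(\xi)}p\Bigr)\Bigr)
\ll\frac xL(2+|\xi|)^{O(1)} .
\]
Integration over $\xi$ proves \eqref{nu-mean}.

For squarefree $d$ we have
\[
\lambda_d=\iint\kappa(\xi_1)\kappa(\xi_2)\prod_{p\mid d}\theta_p\dx\xi_1\dx\xi_2,
\qquad
1+\theta_p=(1-p^{-z(\xi_1)})(1-p^{-z(\xi_2)}),
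\]
so that $|\theta_p|\le3$ and $|1+\theta_p|\le2\ell_p(\xi_1)$. We represent
$\lambda_{d'}$ in the same way, using $\xi_3,\xi_4$ and $\theta'_p$. For
$i,j\in\{0,1\}$ let $p^r$ be the exact power of $p$ dividing $(p^im,p^jm')$.
Set $g_p(i,j)=p^{r-i-j}$ if $p^r\mid k$, and $g_p(i,j)=0$ otherwise. Then
$\Sigma(m,m',k)$ is the integral of $\prod_pE_p$ against
$\kappa(\xi_1)\dotsm\kappa(\xi_4)$, where $E_p=g_p(0,0)$ for $p>U$ and
\[
E_p=g_p(0,0)+\theta_pg_p(1,0)+\theta_p'g_p(0,1)+\theta_p\theta_p'g_p(1,1)
\qquad(p\le U).
\]
We always have $g_p(i,j)\le g_p(0,0)$. Hence, for $p\le U$,
\[
|E_p|\le
\begin{cases}
16\,g_p(0,0)&\text{if }p\mid mm',\\
1+15/p&\text{if }p\mid k,\ p\nmid mm',\\
1-2/p+2(\ell_p(\xi_1)+\ell_p(\xi_3))/p&\text{if }p\nmid mm'k .
\end{cases}
\]
The sum $\Sigma(m,m',k)$ vanishes unless $|k|=(m,m')k'$ with $k'$ an integer.
In that case $\prod_pg_p(0,0)=(m,m')$, and the three bounds together with
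\eqref{mertens} give
\[
\Sigma(m,m',k)\ll\frac{(m,m')}{L^2}\,\tau(m)^6\tau(m')^6
\Bigl(\frac{k'}{\varphi(k')}\Bigr)^{17}.
\]
The last factor has bounded mean value, so summation over $k'\le K/(m,m')$
proves \eqref{sigma-mean}.
\end{proof}

Let $1\le M\le X$. We call $\sum_na(n)n^{-1-it}$ a \emph{block of length $M$}
if $a$ is non-negative, is supported in $[e^{-5}M,e^5M]$, and is bounded by an
absolute constant times one of the three sequences
\[
\mathbf 1_{n=1},\qquad\Lambda(n),\qquad L\nu(n)\mathbf 1_{n>1}.
\]
By Chebyshev's bound, \eqref{nu-basic} and \eqref{nu-mean}, the coefficients
of a block satisfy
\begin{equation}
\label{block}
\sum_na(n)\tau(n)^6\ll M,\qquad\sum_na(n)^2\tau(n)\ll ML .
\end{equation}
In the next lemma it is essential that the first term carries no power of $L$.

\begin{Lemma}
\label{mean}
Let $A(t)$ and $B(t)$ be blocks of lengths $M$ and $M'$, and let
$T\ge X^{2/3}$. Then
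\[
\int_{-T}^T|A(t)B(t)|^2\dx t\ll1+\frac{TL^2}{MM'} .
\]
\end{Lemma}

\begin{proof}
Let $a$ and $b$ be the coefficients, put $Y=MM'$, and suppose by symmetry that
$M\le M'$. We majorize the indicator function of $[-T,T]$ by a constant
multiple of $(\sin(t/2T)/(t/2T))^2$, whose Fourier transform is $O(T)$ and is
supported in $[-1/T,1/T]$. This gives
\begin{equation}
\label{fejer}
\int_{-T}^T|AB|^2\dx t\ll\frac T{Y^2}\sum_{|k|\le K}r(k),
\qquad
r(k)=\sum_{mn-m'n'=k}a(m)b(n)a(m')b(n'),
\end{equation}
with $K=e^{10}Y/T$. By the Cauchy--Schwarz inequality and \eqref{block},
\[
r(0)\le\sum_{m,n}\tau(mn)a(m)^2b(n)^2\ll YL^2 .
\]
This proves the lemma if $K<1$. So we may suppose that $K\ge1$, and then
$M'\gg X^{1/3}$.

If $b\ll\Lambda$, the higher prime powers contribute $O(M'^{-1/2})$ to $B(t)$.
By the classical mean value theorem and \eqref{block}, their contribution to
the integral is $\ll(T+M)L/Y$, which is acceptable. We remove them. In view of
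\eqref{nu-basic} we may then assume in all cases that
\[
b(n)\ll L\nu(n)V(n/M'),
\]
where $V\ge0$ is a fixed smooth function of compact support in $(0,\infty)$.

We insert this bound into $r(k)$, for $k\ne0$, and expand $\nu(n)$ and
$\nu(n')$. With $n=dl$ and $n'=d'l'$ the equation becomes
$(dm)l-(d'm')l'=k$. For each pair $d,d'\le U^2$ we apply Lemma \ref{det}, with
smooth variables $l$ and $l'$. The integral in the main term is
\[
\int V\Bigl(\frac{x+k}{mM'}\Bigr)V\Bigl(\frac{x}{m'M'}\Bigr)\dx x\ll Y,
\]
and it does not depend on $d$ or $d'$. The error terms add up to
\[
\ll U^6M^{39/20}X^{1/1000}\ll YX^{7/1000-1/60}\ll Y .
\]
Therefore
\[
r(k)\ll YL^2\sum_{m,m'}\frac{a(m)a(m')}{mm'}\,|\Sigma(m,m',k)|+Y .
\]
By \eqref{sigma-mean} and \eqref{block} the sum of $r(k)$ over $1\le|k|\le K$
is $\ll KY$. It contributes $O(1)$ to \eqref{fejer}.
\end{proof}

Let
\[
f(n)=\sum_{m\mid n}\Lambda(m)\nu(n/m)=\sum_{d\mid n}\lambda_d\log\frac nd,
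\qquad
F(t)=\sum_n\frac{f(n)W(n)}{n^{1+it}} .
\]

\begin{Lemma}
\label{typeI}
Let $0<\eps\le1/2$, $X\ge X_0(\eps)$ and $X^{2/3}\le T\le X$. Then
\[
\int_{X^{\eps/2}\le|t|\le T}|F(t)|^2\dx t\ll\frac{TL^2}X .
\]
\end{Lemma}

\begin{proof}
Put $c_q(x)=\sum_{d\equiv0\,(q)}\lambda_dd^{-1}\log(x/d)$. Detecting the
condition $d\mid n$ with additive characters, we find that
\[
f(n)=\sum_{q\le U^2}c_q(n)\sum_{\substack{a\bmod q\\(a,q)=1}}e(an/q).
\]
Distinct fractions with denominators at most $U^2$ are at least $U^{-4}$
apart. Poisson summation and integration by parts therefore give
\[
\sum_nW(n)^2f(n)^2=\sum_{q\le U^2}\varphi(q)\int W(x)^2c_q(x)^2\dx x+O(1).
\]
On the other hand $f(n)^2\le\log n\sum_{ml=n}\Lambda(m)\nu(l)^2$, and
$\sum_{l\le e^5X}\nu(l)^2/l\ll1$ by \eqref{nu-basic} and \eqref{nu-mean}. So
the left-hand side is $\ll XL$. Since $q\ll L\varphi(q)$, it follows that
\begin{equation}
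\label{cq}
\sum_{q\le U^2}q\int W(x)^2c_q(x)^2\dx x\ll XL^2 .
\end{equation}

By Poisson summation again,
\[
F(t)=\sum_{q\le U^2}\sum_{\substack{a\in\mathbb Z\\(a,q)=1}}
\int W(x)c_q(x)e(ax/q)x^{-1-it}\dx x .
\]
Let $X^{\eps/2}\le|t|\le T$. Repeated integration by parts shows that the term
$a=0$ is $O(X^{-2})$. The same holds for the sum of the terms with
$|a|/q>e^5T/X$, because there the phase has derivative at least $|a|/q$ in
absolute value. Hence $F(t)=\int G(x)x^{-1-it}\dx x+O(X^{-2})$, where
\[
G(x)=W(x)\sum_{q\le U^2}c_q(x)
\sum_{\substack{0<|a|\le e^5qT/X\\(a,q)=1}}e(ax/q).
\]
By Plancherel's theorem the integral in the statement is
$\ll X^{-1}\int|G(x)|^2\dx x+X^{-3}$. When $|G|^2$ is expanded, the pairs of
distinct fractions contribute $O(1)$ to its integral. For each $q$ there are
$O(qT/X)$ values of $a$, so the lemma follows from \eqref{cq}.
\end{proof}

\begin{Lemma}
\label{jumps}
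Let $0<\delta\le1/4$ and $D=4\log(1/\delta)$. Let
$\alpha:(-\infty,L]\to[0,X^{2\delta}]$ be continuous, and for $y\le L+D$ put
\[
\alpha^*(y)=\max\Bigl(1,\ \sup_{j\ge1}e^{-\delta j}\alpha(y-jD)\Bigr),
\]
where $j$ runs over the positive integers. Then the set
$\{y\in[0,L]:\alpha(y)>\delta^{-1}\alpha^*(y)\}$ has measure at most
$12\delta L$.
\end{Lemma}

\begin{proof}
Call the points of this set \emph{jumps}. From the definition,
\[
\alpha^*(y+D)\ge e^{-\delta}\max\bigl(\alpha(y),\alpha^*(y)\bigr)\qquad(y\le L).
\]
So the ratio $\alpha^*(y+D)/\alpha^*(y)$ is always at least $e^{-\delta}$, and
it is at least $e^{-\delta}\delta^{-1}$ when $y$ is a jump. Fix $y_0\in[0,D)$.
Suppose that $n$ points of the progression $y_0,y_0+D,\dots$ lie in $[0,L]$,
and that $r$ of them are jumps. Since $1\le\alpha^*\le X^{2\delta}$,
multiplying the $n$ ratios gives
\[
e^{-\delta n}\delta^{-r}\le\frac{\alpha^*(y_0+nD)}{\alpha^*(y_0)}\le X^{2\delta}.
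\]
As $n\le L/D+1\le L$, we obtain $r\le3\delta L/\log(1/\delta)=12\delta L/D$.
It remains to integrate over $y_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we assume Theorem \ref{selberg}. Write
$E=\delta+N^\eps Z_\delta(2N)$ and $h=2\delta^{-5}\log^2N$, so that
$h\le2\delta H$. Let $g(x)=(\psi(x)-\psi(x-h))/h$, with $\psi(x)=0$ for $x<2$.
We first show that
\begin{equation}
\label{g-var}
\int_0^{3N}(g(x)-1)^2\dx x\ll EN .
\end{equation}
Since $g\ll\log N$, the range $x\le3N^{1/2}$ is negligible. The rest is at
most the sum of $h^{-2}J(X,h)$ over the numbers $X=2^{1-j}N\ge N^{1/2}$, with
$j\ge0$. For $X<\delta N$ we apply Theorem \ref{selberg} with $1/2$ in place
of $\delta$. As $Z_{1/2}(X)=0$, these terms add up to $O(\delta N)$. For
$\delta N\le X\le2N$ we apply it with $\eps/2$ in place of $\eps$, and use
$Z_\delta(X)\le2\delta^{-1}Z_\delta(2N)$. This proves \eqref{g-var}.

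Let $N\le s\le3N$. By the Prime Number Theorem,
$\int_0^s(g(x)-1)\dx x\ll\delta N$ for large $N$. Together with \eqref{g-var}
and the Cauchy--Schwarz inequality this gives
\begin{equation}
\label{gg}
(g*g)(s)=\int_0^sg(x)g(s-x)\dx x=s+O(EN).
\end{equation}
On the other hand $(g*g)(s)=\sum_nR(n)\Phi(s-n)$, where $\Phi$ is a
probability density supported in $[0,2h]$. Since $R(n)\ge0$,
\[
\int_{N+2h}^{N+H}(g*g)(s)\dx s
\le\sum_{N<n\le N+H}R(n)
\le\int_{N}^{N+H+2h}(g*g)(s)\dx s .
\]
By \eqref{gg} and $h\le2\delta H$, both integrals are $HN+H^2/2+O(EHN)$.
Theorem \ref{main} follows.

\medskip
\paragraph{\textbf{Deduction of the Corollary}}
Assume $\mathrm D(\delta)$. Dividing the zeros into strips of width $1/\log X$
we get $Z_\delta(X)\ll X^{-\eta}\log X$. For small $\eps$ and large $N$ the
error term in Theorem \ref{main} is then $O(\delta HN)$, with an absolute
constant. Letting $\delta\to0$ gives the second assertion.

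For the first, choose $\delta_0$ so small that this error is at most $HN/2$,
and take $H=\delta_0^{-6}\log^2N$. If $n$ is odd, or is not a sum of two
primes, then $R(n)\ll n^{1/2}\log^2n$. For every $n$ the upper bound sieve
gives $R(n)\ll n^2/\varphi(n)$. Since
$(n/\varphi(n))^2\ll\sum_{d\mid n}\tau(d)/d$, we have
\[
\sum_{N<n\le N+H}R(n)^2
\ll N^2\sum_{d\le2N}\frac{\tau(d)}d\Bigl(\frac Hd+1\Bigr)\ll HN^2 .
\]
By the Cauchy--Schwarz inequality, the interval contains $\gg H$ even sums of
two primes.

\section{Proof of Theorem \ref{selberg}}

We pass to multiplicative intervals as in Saffari and Vaughan \cite{SV}. Write
$\Delta(x,x')=\psi(x')-\psi(x)-(x'-x)$. We average the identity
$\Delta(x,x+h)=\Delta(x,x+r)-\Delta(x+h,x+r)$ over $2h\le r\le3h$ and obtain
\[
J(X,h)\ll\frac Xh\int_0^{3h/X}\int_X^{3X}\Delta(x,x+\theta x)^2\dx x\dx\theta .
\]
Here $\theta\le1$, so $\Delta(x,x+\theta x)$ is the mass that the measure
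$W(s)(\mathrm d\psi(s)-\mathrm ds)$ gives to $(x,x+\theta x]$. The integral of
this mass against $x^{-2-it}$ over $x>0$ equals
$P(t)((1+\theta)^{1+it}-1)/(1+it)$. Hence, by Plancherel's theorem,
\begin{equation}
\label{plancherel}
J(X,h)\ll X^3\int_{-\infty}^\infty|P(t)|^2\min\Bigl(\frac hX,\frac1{|t|}\Bigr)^2\dx t .
\end{equation}

Put
\[
T=\frac{\delta^4X}{L^2}.
\]
The sum in the definition of $P(t)$ is a block of length $X$, the constant $1$
is a block of length $1$, and the integral in $P(t)$ decays rapidly in $t$.
So Lemma \ref{mean} gives
\begin{equation}
\label{crude}
\int_{-T'}^{T'}|P(t)|^2\dx t\ll1+\frac{T'L^2}X\ll\frac{T'}T\qquad(T'\ge T).
\end{equation}
By a dyadic dissection, the range $|t|>T$ contributes
$\ll X^3T^{-2}=\delta^{-8}XL^4\le\delta^2h^2X$ to \eqref{plancherel}. It is
therefore enough to prove that
\begin{equation}
\label{goal}
\int_{-T}^T|P(t)|^2\dx t\ll\delta+X^\eps Z_\delta(X).
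\end{equation}
For $\delta>1/4$ this follows from \eqref{crude}, so we assume that
$\delta\le1/4$.

Let $\B$ be as in Lemma \ref{zeros} and $\G=[-T,T]\setminus\B$. Define
\[
B_y(t)=L\sum_{n>1}\frac{\nu(n)v(\log n-L+y)}{n^{1+it}} .
\]
By \eqref{nu-basic}, $B_y=0$ for $y\ge L$. For $0\le y\le L$ the polynomials
$A_y$ and $B_y$ are blocks of lengths $e^y$ and $Xe^{-y}$. Since $\nu(1)=1$
and $w=u*v$, we have
\[
\Lambda(l)=f(l)-\sum_{\substack{mn=l\\n>1}}\Lambda(m)\nu(n),
\qquad
W(mn)=\int u(\log m-y)\,v(\log n-L+y)\dx y .
\]
The integral in the definition of $P(t)$ is $O(X^{-1})$ on $\G$. Hence
\begin{equation}
\label{identity}
P(t)=F(t)-\frac1L\int_0^LA_y(t)B_y(t)\dx y+O(X^{-1})\qquad(t\in\G).
\end{equation}

For $t\in\G$ the function $\alpha_t(y)=e^{y/2}|A_y(t)|$ satisfies the
hypothesis of Lemma \ref{jumps}, by \eqref{good}. Let $\J(t)\subset[0,L]$ be
its set of jumps. From \eqref{identity},
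\begin{align}
\notag
\int_{-T}^T|P|^2\dx t
&\ll\int_\B|P|^2\dx t+\int_\G|F|^2\dx t
+\int_\G\Bigl|\frac1L\int_{\J(t)}A_yB_y\dx y\Bigr|^2\dx t\\
\notag
&\qquad+\int_\G\Bigl|\frac1L\int_{[0,L]\setminus\J(t)}A_yB_y\dx y\Bigr|^2\dx t
+\frac1X\\
\label{split}
&=:I_1+I_2+I_3+I_4+\frac1X .
\end{align}

\paragraph{\textbf{Estimation of $I_1$ and $I_2$}}
Lemmas \ref{zeros} and \ref{typeI} give
\begin{equation}
\label{I12}
I_1\ll\delta+X^\eps Z_\delta(X),\qquad I_2\ll\frac{TL^2}X=\delta^4 .
\end{equation}

\paragraph{\textbf{Estimation of $I_3$}}
By Lemma \ref{jumps}, $\J(t)$ has measure at most $12\delta L$ for every
$t\in\G$. The Cauchy--Schwarz inequality and Lemma \ref{mean} now yield
\begin{equation}
\label{I3}
I_3\le\frac{12\delta}L\int_0^L\int_{-T}^T|A_y(t)B_y(t)|^2\dx t\dx y\ll\delta .
\end{equation}

\paragraph{\textbf{Estimation of $I_4$}}
If $y\notin\J(t)$, then $|A_y(t)|\le\delta^{-1}e^{-y/2}\alpha_t^*(y)$.
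Replacing the maximum in $\alpha_t^*(y)^2$ by a sum, we get
\[
|A_y(t)B_y(t)|^2\le\delta^{-2}\Bigl(e^{-y}|B_y(t)|^2
+\sum_{j\ge1}e^{-2\delta j}e^{-jD}|A_{y-jD}(t)B_y(t)|^2\Bigr).
\]
The right-hand side does not involve $\J(t)$, and we integrate it over the
whole of $[-T,T]$. Recall that $TL^2/X=\delta^4=e^{-D}$. Lemma \ref{mean},
applied to the blocks $1$ and $B_y$, gives
\[
e^{-y}\int_{-T}^T|B_y|^2\dx t\ll e^{-y}(1+\delta^4e^y)=e^{-y}+\delta^4 .
\]
If $A_{y-jD}$ is not zero, it is a block of length $e^{y-jD}$. So for $j\ge1$
the same lemma gives
\[
e^{-jD}\int_{-T}^T|A_{y-jD}B_y|^2\dx t\ll e^{-jD}(1+\delta^4e^{jD})\le2\delta^4 .
\]
Since $\sum_{j\ge1}e^{-2\delta j}\le1/(2\delta)$, the Cauchy--Schwarz
inequality in $y$ leads to
\begin{equation}
\label{I4}
I_4\ll\frac{\delta^{-2}}L\int_0^L(e^{-y}+\delta^3)\dx y
\ll\frac{\delta^{-2}}L+\delta\ll\delta
\end{equation}
for large $X$.

\medskip
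\paragraph{\textbf{End of the proof}}
The bounds \eqref{split}--\eqref{I4} give \eqref{goal}, and with it
Theorem \ref{selberg}.

\medskip
\paragraph{Remark}
The length $\log^2X$ comes from the diagonal term $r(0)$ in Lemma \ref{mean},
so the method cannot treat shorter intervals. Nor can Lemma \ref{mean} and
\eqref{good} alone give a relative error $o(1)$ for a fixed $\delta$. To see
this, replace $A_y$ and $B_y$ by functions which vanish unless
$L/2\le y\le L/2+\delta L$, and which in that range are the constants
\[
A_y=\delta^{-2}X^{-1/4},\qquad B_y=\delta^2X^{1/4}T^{-1/2}.
\]
They satisfy \eqref{good} and all the mean value bounds used for $I_3$ and
$I_4$, but
\[
\int_{-T}^T\Bigl|\frac1L\int_0^LA_yB_y\dx y\Bigr|^2\dx t=2\delta^2 .
\]
To go further one would have to show that $|A_y(t)|$ cannot stay constant over
a long range of $y$ for too many values of $t$.

\end{document}
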